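# A diagonal eigenbasis for three-dimensional Heisenberg Bieberbach manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Takeuchi classified three-dimensional Heisenberg Bieberbach groups up to CR conjugacy and computed the joint spectrum of the sub-Laplacian and the Reeb field on their quotients. We give a short elementary proof of both results. We put each group in a normal form adapted to the Weierstrass function $\sigma$. In a basis built from $\sigma,\wp,\wp',\dots$ the holonomy then acts diagonally, so the multiplicities are found by counting integers in a residue class. The proof also gives a basis of every eigenspace.

## 1. Introduction

Let $\mathbb H=\mathbb C\times\mathbb R$ with the product
$$(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}(z\bar z')),$$
acting on itself by left translations. For $a\in\mathbb C^*$ put $\mu(a)(z,t)=(az,|a|^2t)$. The maps $g\mu(a)$, $g\in\mathbb H$, form the CR automorphism group $\mathbb H\rtimes\mathbb C^*$. Conjugacy always refers to this group. When $|a|=1$ we call $a$ the *rotation part* of $g\mu(a)$.

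A *Heisenberg Bieberbach group* is a discrete torsion-free subgroup $\Gamma\subset\mathbb H\rtimes S^1$ with $\Gamma\backslash\mathbb H$ compact. For the contact form $r(dt+iz\,d\bar z-i\bar z\,dz)$, $r>0$, the sub-Laplacian and the Reeb field are
$$\Delta_b=-\frac1{2r}(Z\bar Z+\bar ZZ),\qquad T=\frac1r\,\partial_t,\qquad\text{where } Z=\partial_z+i\bar z\,\partial_t .$$
Conjugating $\Gamma$ only rescales $r$.

### The model groups

Fix a lattice $L\subset\mathbb C$ of covolume $A$ and integers $N\ge1$, $d\ge1$ and $q$, such that $u=e^{2\pi i/d}$ satisfies $uL=L$. By the crystallographic restriction, $d\in\{1,2,3,4,6\}$, and $L$ is a complex multiple of $\mathbb Z[u]$ if $d\ge3$. Put $c=4A/N$. Let $\varepsilon(\lambda)=0$ for $\lambda\in2L$ and $\varepsilon(\lambda)=1$ for $\lambda\in L\setminus 2L$. Define
$$\Lambda(L,N)=\{(\lambda,t):\lambda\in L,\ t\equiv2A\varepsilon(\lambda)\bmod c\},$$
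$$\rho=(0,qc/d)\,\mu(u),\qquad \Gamma(L,N,d,q)=\langle\Lambda(L,N),\rho\rangle .$$

Throughout, $\lambda_1,\lambda_2$ is a basis of $L$ with $\operatorname{Im}(\bar\lambda_1\lambda_2)=A$. Since $\varepsilon(l\lambda_1+m\lambda_2)\equiv l+m+lm \pmod 2$, we have
$$\varepsilon(\lambda+\lambda')\equiv\varepsilon(\lambda)+\varepsilon(\lambda')+\operatorname{Im}(\lambda\bar\lambda')/A\pmod 2 .$$
Hence $\Lambda(L,N)$ is a group. It is normalized by $\rho$ and contains $\rho^d=(0,qc)$. So $\Gamma(L,N,d,q)$ contains $\Lambda(L,N)$ with index $d$, is discrete and cocompact, and depends on $q$ only modulo $d$.

**Theorem 1 (classification).**

(a) Every Heisenberg Bieberbach group is conjugate to some $\Gamma(L,N,d,q)$.

(b) $\Gamma(L,N,d,q)$ is torsion-free if and only if $q$ and $q+N$ are both prime to $d$.

(c) Torsion-free groups $\Gamma(L,N,d,q)$ and $\Gamma(L',N',d',q')$ are conjugate if and only if $L'$ is a complex multiple of $L$, $N'=N$, $d'=d$, and either $q'\equiv q\pmod d$, or $d=4$ and $q'\equiv q+N\pmod 4$.

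Let $\wp$ be the Weierstrass function of $L$, and let $\tilde\sigma$ be the modified sigma function recalled in §3. Put
$$\Theta(z,t)=e^{\frac{\pi}{2A}(it-|z|^2)}\,\tilde\sigma(z),\qquad P_0=1,\qquad P_j=\wp^{(j-2)}\quad(j\ge2).$$

**Theorem 2 (spectrum).** Let $\Gamma=\Gamma(L,N,d,q)$ be torsion-free. Then $L^2(\Gamma\backslash\mathbb H)$ is the orthogonal sum of the following joint eigenspaces of $(\Delta_b,i^{-1}T)$.

(a) The eigenvalue $(0,0)$ is simple. For $\kappa>0$, the multiplicity of $(\kappa,0)$ is
$$\tfrac1d\,\#\{\xi\in L^*:\pi^2|\xi|^2/r=\kappa\},$$
where $L^*=\{\xi:\operatorname{Re}(\xi\bar\lambda)\in\mathbb Z\text{ for all }\lambda\in L\}$.

(b) For integers $n\ne0$ and $k\ge0$, the multiplicity of $\left(\frac{(4k+2)\pi|n|}{cr},\frac{2\pi n}{cr}\right)$ is
$$m_{n,k}=\#\{\,j\in\mathbb Z:\ 0\le j\le|n|N,\ \ j\ne1,\ \ j+k\equiv|n|(q+N)\bmod d\,\}.\tag{1}$$
For $n>0$, the functions $Z^k(\Theta^{nN}P_j)$ with these $j$ form a basis of the eigenspace. Their complex conjugates form a basis for $(-n,k)$.

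### Previous work and what is new

Folland [F] computed the spectrum for $d=1$, and Suzuki [Su] treated families with $d=2$ and $d=4$. The groups are classically known up to isomorphism [Sc, D]. The CR classification and the multiplicities in general are the main theorem of Suzuki and Takeuchi [ST]. Section 4 converts Theorems 1 and 2 into their list of groups and their trigonometric formulas.

The proof in [ST] is the only proof of the full theorem that I know. It finds normal forms separately for each $d$, uses the Stone–von Neumann theorem, and constructs a basis of theta series. For each of $d=3,4,6$ it computes the holonomy matrix by Poisson summation, and then evaluates traces by quadratic Gauss sums or their reciprocity law. Non-conjugacy is deduced from the spectra.

Closely related counts appear in physics, as numbers of zero modes on magnetized orbifolds $T^2/\mathbb Z_d$. A formula involving all the fixed points was checked case by case in [STT], and derived from the Atiyah–Singer theorem in [K].

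What is new here is the proof, together with the uniform statements 1(b) and (1) and the eigenbases on the quotients. There are two ideas.

1. Torsion-freeness provides a rotation axis about which $\Gamma\cap\mathbb H$ is exactly $\Lambda(L,N)$. This follows from a parity argument for even $d$, and from the pigeonhole principle for $d=3$.
2. The function $\Theta^N$ is invariant under $\Lambda(L,N)$. Dividing by its powers turns ground states into elliptic functions with a single pole, and the rotation acts on the standard basis of these according to pole order.

No Poisson summation, Gauss sums, representation theory, or index or fixed-point theorem is needed. We use no result of [F], [Su] or [ST], and no generalized Bieberbach theorem. The analytic inputs are Fourier series, the spectral theorem for elliptic operators on closed manifolds, and the textbook facts (W1)–(W3) in §3.

The tools themselves are old. The ladder argument is the usual one for the harmonic oscillator. The function $\tilde\sigma$ goes back to Eisenstein, and Haldane [H] uses it for Landau levels on a torus. Auslander and Tolimieri [AT] viewed theta functions as functions on Heisenberg nilmanifolds and related their algebra to the finite Fourier transform, which is the holonomy matrix for $d=4$ up to a scalar.

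## 2. Proof of Theorem 1

Write $\omega=e^{2\pi i/3}$. We will use the identity
$$(p,s)(\lambda,t)(p,s)^{-1}=(\lambda,\,t+4\operatorname{Im}(p\bar\lambda)).\tag{2}$$

**Lemma 3.** Let $\Gamma$ be a Heisenberg Bieberbach group, let $\Lambda=\Gamma\cap\mathbb H$, and let $L$ be the projection of $\Lambda$ to $\mathbb C$. Then $L$ is a lattice, say of covolume $A$, and $\Lambda\cap(0\times\mathbb R)=0\times c\mathbb Z$ with $N=4A/c$ a positive integer. The rotation parts of $\Gamma$ form a finite cyclic group $\langle e^{2\pi i/d}\rangle$ preserving $L$.

*Proof.* The group $\Gamma$ acts cocompactly on the $z$-plane by rigid motions, and the translations in this action are those by $L$. The rotation parts preserve $L$ because $\Lambda$ is normal.

If $L=0$, these motions commute, so they are rotations about a common point. This contradicts cocompactness. If $L$ spans a real line, all rotation parts are $\pm1$. Then $\Lambda$ has index at most $2$, so $\mathbb C/L$ is compact, which is absurd. Hence $L$ spans $\mathbb C$ over $\mathbb R$.

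By (2), $\Lambda$ contains the commutators $(0,4\operatorname{Im}(\lambda\bar\lambda'))$ for $\lambda,\lambda'\in L$. So the discrete group $\Lambda\cap(0\times\mathbb R)$ is $0\times c\mathbb Z$ with $c>0$, and $4\operatorname{Im}(\lambda\bar\lambda')\in c\mathbb Z$. Fixing two independent vectors $\lambda'$ shows that $L$ is discrete. Taking a basis gives $4A\in c\mathbb Z$. Finally, a group of rotations preserving a lattice is finite and cyclic. ∎

### Pitch

Let $\gamma=(\zeta,s)\mu(a)$ with $a=e^{i\theta}\ne1$. Its action on the plane has one fixed point $p=\zeta/(1-a)$, which we call its *axis*. Since $\zeta\,\overline{ap}=|\zeta|^2/(a-1)$, we find $\gamma(p,t)=(p,t+h)$, where
$$h=s-|\zeta|^2\cot(\theta/2).\tag{3}$$
Call $h$ the *pitch* of $\gamma$. Conjugation by $g\mu(b)$ multiplies it by $|b|^2$. Conjugating by $(-p,0)$ moves the axis to $0$ and turns $\gamma$ into $(0,h)\mu(a)$. In particular, if $a$ has order $e$, then $\gamma^e=(0,eh)$.

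Now let $\Gamma$ be a model group or a Heisenberg Bieberbach group. Then:

> **(P)** An element of $\Gamma$ whose rotation part has order $e>1$ has pitch in $\frac ce\mathbb Z$. The group $\Gamma$ is torsion-free if and only if no element with rotation part $-1$ or $\omega$ has pitch in $c\mathbb Z$.

The first claim holds because $(0,eh)\in\Gamma$. If $h\in c\mathbb Z$, then $(0,-h)\gamma\in\Gamma$ has finite order. Conversely, a nontrivial element of finite order lies outside $\mathbb H$. Some power of it has rotation part $-1$ or $\omega$, and that power has pitch $0$.

### Proof of (a)

Take $L,N,d$ from Lemma 3. It suffices to conjugate $\Gamma$ so that $\Lambda=\Lambda(L,N)$ and $\rho\in\Gamma$ for some $q$. The equality holds as soon as $\Lambda$ contains $(\lambda_1,2A)$ and $(\lambda_2,2A)$, since these elements and $(0,c)$ then generate both groups.

*The case $d=1$.* Every real linear form in $\lambda$ equals $4\operatorname{Im}(p\bar\lambda)$ for some $p$. By (2) we can therefore arrange that $(\lambda_1,2A),(\lambda_2,2A)\in\Lambda$.

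*The case of even $d$.* Choose any element with rotation part $u$, say of pitch $h$, and move its axis to $0$. It becomes $\rho$, with $q=dh/c$. For $(\lambda,t)\in\Lambda$, the element $(\lambda,t)\rho^{d/2}$ has rotation part $-1$ and pitch $t+qc/2$. By (P), all these pitches are $\equiv c/2\pmod c$. Comparing with $(\lambda,t)=(0,0)$ gives $t\equiv0$, so $\Lambda=L\times c\mathbb Z$. This group contains $(\lambda_2,0)(\lambda_1,0)=(\lambda_1+\lambda_2,2A)$. Hence $2A\in c\mathbb Z$ and $\Lambda=\Lambda(L,N)$.

*The case $d=3$.* Rescale so that $L=\mathbb Z[\omega]$ and $2A=\sqrt3$. The elements with rotation part $\omega$ form a coset of $\Lambda$, so their axes form a coset of $(1-\omega)^{-1}L$. As $L/(1-\omega)L=\{0,\pm1\}$, the axes fall into three classes modulo $L$.

Conjugation by $\Lambda$ moves an axis through its whole class, and two of these elements with the same axis differ by an element of $0\times c\mathbb Z$. So each class has a well-defined pitch modulo $c$, which is $\pm c/3$ by (P). Two of the three classes therefore have the same pitch. Move an axis of the remaining class to $0$. Then $\rho\in\Gamma$ for some $q$.

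Take $(1,t)\in\Lambda$; its inverse is $(-1,-t)$. The elements $(\pm1,\pm t)\rho$ have axes $\pm(1-\omega)^{-1}$, which lie in the two classes of equal pitch. By (3), their pitches are
$$qc/3\pm t-1/\sqrt3 .$$
Equality modulo $c$ gives $2t\equiv0$, and (P) gives $3t\equiv\sqrt3$. Subtracting, $t\equiv\sqrt3=2A$. Thus $(1,2A)\in\Lambda$, and conjugation by $\rho$ gives $(\omega,2A)\in\Lambda$. ∎

### Proof of (b)

If $2\mid d$, the elements with rotation part $-1$ are $(\lambda,t)\rho^{d/2}$ with $(\lambda,t)\in\Lambda(L,N)$. Their pitches are $\equiv(q+N\varepsilon(\lambda))\,c/2\pmod c$. These avoid $c\mathbb Z$ exactly when $q$ and $q+N$ are odd.

If $3\mid d$, rescale so that $L=\mathbb Z[\omega]$ and $Nc=2\sqrt3$. For $\lambda=l+m\omega$, the integer $|\lambda|^2=l^2-lm+m^2$ is congruent to $\varepsilon(\lambda)$ modulo $2$ and to $(l+m)^2$ modulo $3$. So $(\lambda,t)\in\Lambda(L,N)$ has $t\equiv\sqrt3\,|\lambda|^2\pmod c$, and the pitch of $(\lambda,t)\rho^{d/3}$ is
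$$\frac{qc}3+t-\frac{|\lambda|^2}{\sqrt3}\equiv(q+N|\lambda|^2)\,\frac c3\pmod c.\tag{4}$$
These avoid $c\mathbb Z$ exactly when $q$ and $q+N$ are prime to $3$. Now apply (P). ∎

### Proof of (c)

Conjugation preserves $N$, $d$, the lattice $L$ up to a complex factor, rotation parts, and the ratios $h/c$. Also, $\mu(a)$ conjugates $\Gamma(L,N,d,q)$ to $\Gamma(aL,N,d,q)$. It remains to see how far $q$ is determined.

If $2\mid d$, then $q$ is odd by (b). If $3\mid d$, then $q$ is determined modulo $3$: by (4) when $3\mid N$, and otherwise by (b), which forces $q\equiv N$. This settles $d\ne4$.

For $d=4$, take $L=\mathbb Z[i]$, so that $c=4/N$ with $N$ even. By (3), the element $(\lambda,t)\rho$ has
$$4h/c\equiv q-N|\lambda|^2\pmod 4 .$$
The values taken are $q$ and $q+N$, so $q'$ must be one of these. Both occur, because the proof of (a) may start from any element with rotation part $i$. ∎

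## 3. Proof of Theorem 2

We use the following classical facts ([A, Ch. 7], [Si, §I.5]).

**(W1)** The function $\sigma(z)=z\prod_{\lambda\in L\setminus0}(1-z/\lambda)e^{z/\lambda+z^2/(2\lambda^2)}$ is entire, with simple zeros on $L$ and no others. The function $\wp=-(\sigma'/\sigma)'$ is $L$-periodic.

**(W2)** For $\lambda\in L$ we have $\sigma(z+\lambda)=(-1)^{\varepsilon(\lambda)}e^{\eta(\lambda)(z+\lambda/2)}\sigma(z)$. Here $\eta:L\to\mathbb C$ is additive and satisfies Legendre's relation $\eta(\lambda_1)\lambda_2-\eta(\lambda_2)\lambda_1=2\pi i$.

**(W3)** An elliptic function with at most one pole modulo $L$, counted with multiplicity, is constant.

Write $\Lambda=\Lambda(L,N)$. The self-adjoint elliptic operator $\Delta_b-T^2$ commutes with $i^{-1}T$, so $L^2(\Gamma\backslash\mathbb H)$ has an orthonormal basis of smooth joint eigenfunctions. Joint eigenfunctions on $\Gamma\backslash\mathbb H$ are the $\rho$-invariant ones on $\Lambda\backslash\mathbb H$. Having period $c$ in $t$, each satisfies
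$$\partial_tf=i\nu f,\qquad \nu=2\pi n/c,\quad n\in\mathbb Z.\tag{5}$$

For $n=0$ these are functions on $\mathbb C/L$, where $r\Delta_b=-\partial_z\partial_{\bar z}$. The Fourier basis $e^{2\pi i\operatorname{Re}(\xi\bar z)}$, $\xi\in L^*$, has eigenvalues $\pi^2|\xi|^2$ for this operator. The map $\rho$ permutes this basis by $\xi\mapsto\bar u\xi$, and every orbit other than $\{0\}$ has $d$ elements. This proves (a).

Complex conjugation exchanges $n$ and $-n$. So assume $n>0$, and put $D=nN$, so that $\nu=\pi D/(2A)$.

**Step 1: the function $\Theta$.** Write $\eta(\lambda)=\alpha\lambda+\beta\bar\lambda$. Legendre's relation gives $\beta=\pi/A$. The *modified sigma function* $\tilde\sigma(z)=e^{-\alpha z^2/2}\sigma(z)$ therefore satisfies
$$\tilde\sigma(z+\lambda)=(-1)^{\varepsilon(\lambda)}e^{\frac\pi A\bar\lambda(z+\lambda/2)}\tilde\sigma(z).$$
Left translation by $(\lambda,s)$ adds $is-2\bar\lambda(z+\lambda/2)$ to $it-|z|^2$. Hence
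$$\Theta\circ(\lambda,s)=(-1)^{\varepsilon(\lambda)}e^{\pi is/(2A)}\,\Theta\qquad(\lambda\in L,\ s\in\mathbb R).$$
For $(\lambda,s)\in\Lambda$ the factor is an $N$-th root of unity, so $\Theta^N$ is $\Lambda$-invariant.

The product in (W1) gives $\sigma(uz)=u\sigma(z)$. By (W2) it follows that $u\eta(u\lambda)=\eta(\lambda)$, that is, $\alpha u^2=\alpha$. Thus $\tilde\sigma(uz)=u\tilde\sigma(z)$ and $\wp(uz)=u^{-2}\wp(z)$. Consequently
$$\Theta^N\circ\rho=u^{q+N}\Theta^N,\qquad P_j\circ\rho=u^{-j}P_j.\tag{6}$$

**Step 2: the ladder.** Let $E_b$ be the space of smooth functions on $\Lambda\backslash\mathbb H$ satisfying (5) and $-Z\bar Zf=bf$. Since $[Z,\bar Z]=-2i\partial_t$, on functions satisfying (5) we have
$$-\bar ZZ=-Z\bar Z+2\nu,\qquad r\Delta_b=-Z\bar Z+\nu .$$
Integration by parts gives $b\|f\|^2=\|\bar Zf\|^2$ on $E_b$. So $E_b=0$ for $b<0$, and $E_0$ consists of the solutions of (5) with $\bar Zf=0$.

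For $b>0$, the first identity shows that $Z:E_{b-2\nu}\to E_b$ is an isomorphism with inverse $-\bar Z/b$. Descending in steps of $2\nu$, we see that $E_b=0$ unless $b=2k\nu$ for an integer $k\ge0$, and that $Z^k:E_0\to E_{2k\nu}$ is an isomorphism. On $E_{2k\nu}$ the joint eigenvalue is $((2k+1)\nu/r,\ \nu/r)$, as in (b).

**Step 3: ground states.** Since $\bar Z(it-|z|^2)=0$, the elements of $E_0$ are the $\Lambda$-invariant functions
$$f=e^{\nu(it-|z|^2)}F(z),\qquad F\text{ entire}.$$
By Step 1, the map $f\mapsto f/\Theta^D=F/\tilde\sigma^D$ identifies $E_0$ with the space of elliptic functions whose poles lie on $L$ and have order at most $D$.

The function $P_j$ has a pole of order exactly $j$ at $0$. Subtracting suitable multiples of $P_D,\dots,P_2$ from a function in this space leaves at most a simple pole, hence a constant by (W3). So the functions
$$f_{j,k}=Z^k(\Theta^DP_j),\qquad 0\le j\le D,\quad j\ne1,$$
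form a basis of $E_{2k\nu}$.

**Step 4: invariants.** The chain rule gives $(Zf)\circ\rho=u^{-1}Z(f\circ\rho)$. Together with (6), this yields
$$f_{j,k}\circ\rho=u^{\,n(q+N)-j-k}\,f_{j,k}.$$
Thus $\rho$ is diagonal in this basis. Its fixed space is spanned by the $f_{j,k}$ with $j+k\equiv n(q+N)\pmod d$. This proves (b). ∎

## 4. Recovering the statements of Suzuki and Takeuchi

The proofs are complete. This section only translates the results into the form given in [ST].

### The groups

Take $L=\mathbb Z+\mathbb Z\tau$ with $\operatorname{Im}\tau>0$, and $\tau=u$ if $d\ge3$. Our $c$ and $N$ are those of [ST]. By (2), their lattice $\Lambda_{\tau,c}=\langle(1,0),(\tau,0),(0,c)\rangle$ equals $g\Lambda(L,N)g^{-1}$ with $g=(\frac{1+\tau}2,0)$. For even $N$ it also equals $\Lambda(L,N)=L\times c\mathbb Z$. So for even $d$ their groups are literally ours: the unprimed ones have $q=1$, and the primed ones have $q=-1$.

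For $d=3$, their groups $\Gamma_c$ and $\Gamma_c'$ are generated by $\Lambda_{\tau,c}$ and
$$\varphi_s=(\omega/2,\ sc/3+\sqrt3/12)\,\mu(\omega),$$
with $s=1$ and $s=2$ respectively. The element $g^{-1}\varphi_sg$ acts on the plane by $z\mapsto\omega z-1$, and has pitch $sc/3$ by (3). These data determine it. By (4) with $\lambda=-1$, it lies in $\Lambda(L,N)\rho$ for $q=s-N$. So these two groups are conjugate by $g$ to ours with $q=1-N$ and $q=2-N$.

Theorem 1 now gives their classification, including their remarks on conjugacy.

| $d$ | Condition on $N$ | Conjugacy classes |
|---|---|---|
| 1 | none | $\Lambda_{\tau,c}$ |
| 2 | even | $\Gamma_{\tau,c}$ |
| 3 | none | $\Gamma_c\not\sim\Gamma_c'$ if $N\equiv0$; only $\Gamma_c'$ if $N\equiv1$; only $\Gamma_c$ if $N\equiv2\pmod3$ |
| 4 | even | $\Gamma_c\not\sim\Gamma_c'$ if $N\equiv0$; $\Gamma_c\sim\Gamma_c'$ if $N\equiv2\pmod4$ |
| 6 | even | $\Gamma_c\not\sim\Gamma_c'$ if $N\equiv0$; only $\Gamma_c$ if $N\equiv1$; only $\Gamma_c'$ if $N\equiv2\pmod3$ |

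### The multiplicities

Put $D=|n|N$ and $x=|n|q-k$. Detecting the congruence in (1) by roots of unity gives
$$m_{n,k}=\frac1d\sum_{w^d=1}w^xS(w),\qquad S(w)=(1+w+\dots+w^D)-w^{D-1}.$$
Here $S(1)=D$, and for $w\ne1$ the geometric series gives
$$S(w)=\frac{1+(1-2\operatorname{Re}w)\,w^D}{1-w}.$$
Let $C(y)=\frac2{\sqrt3}\cos\left(\frac{2\pi y}3+\frac\pi6\right)$, and recall that $D$ is even when $d$ is. Pairing $w$ with $\bar w$, we obtain
$$d\,m_{n,k}=\begin{cases}
D,&d=1,\\[2pt]
D+2(-1)^x,&d=2,\\[2pt]
D+C(x)+2C(x+D),&d=3,\\[2pt]
D+2(-1)^x+(1+i^D)\left(\cos\frac{\pi x}2-\sin\frac{\pi x}2\right),&d=4,\\[2pt]
D+2(-1)^x+2\cos\frac{\pi(x+1)}3+C(x)+2C(x+D),&d=6.
\end{cases}$$
For even $d$ substitute $x=\pm|n|-k$, and for $d=3$ substitute $x+D\equiv\pm|n|-k\pmod 3$. The upper sign is for the unprimed groups and the lower sign for the primed ones. The results are exactly the multiplicity formulas of [ST, §§4–8].
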